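# A short proof that sparse random combinatorial matrices are nonsingular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_{n,d}$ be the $n\times n$ matrix whose rows are independent, uniformly random $0/1$ vectors with exactly $d$ ones. Aigner-Horev and Person proved that $Q_{n,d}$ is singular with probability $O(n^{1/2}\log^{3/2}n/d)$, and extended this to integer perturbations. We give a short, self-contained proof of both results, with the stronger bound $n^2(4/5)^{\lfloor d/2\rfloor}$ for all $d\le n/2$. The proof uses the trace of a nonnegative quadratic form, a spanning tree, and an induction.

## 1. Introduction

Write $\mathbf 1$ for the all-ones vector. Logarithms are natural. The main theorem of Aigner-Horev and Person [1, Theorem 1.2] states that for $d=\omega(n^{1/2}\log^{3/2}n)$,

$$
\mathbb P[\det Q_{n,d}=0]=O\!\left(\frac{n^{1/2}\log^{3/2}n}{d}\right). \tag{1}
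$$

They prove the same bound for $A+Q_{n,d}$, where $A$ is any integer matrix with $A\mathbf 1\ne-d\mathbf 1$ [1, Theorem 1.3]. Their proofs assume $d\le n/2$. Some upper restriction on $d$ is necessary, since $Q_{n,n}$ has rank one.

We prove the following.

**Theorem.** *Let $1\le d\le n$ and $d_*=\min(d,n-d)$. For every real $n\times n$ matrix $A$ with $A\mathbf 1\neq-d\mathbf 1$, and in particular for $A=0$,*

$$
\mathbb P[\det(A+Q_{n,d})=0]\le n^2\,(4/5)^{\lfloor d_*/2\rfloor}.
$$

Since $\frac12\log\frac54>\frac19$, this bound is at most $2n^2e^{-d_*/9}$, which is at most $2n^{-1/2}$ when $d_*\ge 23\log n$. Also $n^{-1/2}\le n^{1/2}/d$. So the Theorem implies both results of [1] at full strength, on the larger range $23\log n\le d\le n-23\log n$.

For $d\le n/2$, the first column of $Q_{n,d}$ vanishes with probability $(1-d/n)^n\ge4^{-d}$. The Theorem therefore determines the order of the exponent:

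$$
\mathbb P[\det Q_{n,d}=0]=e^{-\Theta(d)}\qquad(23\log n\le d\le n/2).
$$

### Previous results

For $d=n/2$, Nguyen [11] proved that the singularity probability is $O(n^{-C})$ for every $C$. Ferber, Jain, Luh and Samotij [2] improved this, Tran [13] obtained an exponential bound, and Jain, Sah and Sawhney [7] obtained the sharp rate $(1/2+o(1))^n$.

In the sparse case there are three earlier approaches.

- **Aigner-Horev and Person [1]** count kernel vectors modulo a prime. They treat almost constant vectors by an anticoncentration estimate and a union bound. They treat the remaining vectors by Fourier analysis and a martingale tail bound.
- **Ferber, Kwan and Sauermann [3]** give the simplest earlier proof of nonsingularity that we know. They show that $\mathbb P[\det Q_{n,d}=0]=o(1)$ in the optimal range $d_*\ge(1+\varepsilon)\log n$. They use the Erdős–Littlewood–Offord theorem, hypergeometric tail bounds, and separate union bounds for the left and right kernels, modulo $2$ and modulo $d-1$. They state no rate and do not treat perturbations.
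- **Li, Litvak and Yu [9]** obtain the bound $O(d^{-1/2})$ for $C\log n\le d\le n/2$, also for shifts by $zI$ with $|z|\le\sqrt d\log\log d$. This follows from a least singular value estimate proved with nets, expansion and an operator norm bound.

### What is new

All three approaches divide potential kernel vectors into structured and unstructured classes, and estimate the classes separately. We replace that scheme by one inequality, Lemma 3, which needs no structural assumption on the subspace involved. The proof uses no finite fields, Fourier analysis, Littlewood–Offord theorem, tail bounds or enumeration of vectors. It relies on no cited result.

To our knowledge, Lemmas 2–4 are new, as is the bound $e^{-\Omega(d)}$ for $d=o(n)$. We do not recover the threshold constant $1+\varepsilon$ of [3] or the sharp base of [7].

The random pairing in Lemma 1 is the one used in [10, 1, 3], and the Cauchy–Schwarz step there is standard; see [5, Lemma 3.5]. Comparing a row with a sparser random vector is an idea of Kahn, Komlós and Szemerédi [8], building on Halász [4]; see also Tao and Vu [12]. For independent entries, Hunter, Kwan and Sauermann [5] use such a comparison recursively, deriving it from a theorem of Kesten. Hunter, Kwan, Sauermann and Sawhney [6] prove a comparison whose gain grows with the codimension, using Fourier analysis and the Brunn–Minkowski inequality. Here the gain comes from a trace computation.

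## 2. The proof

A *random sign* is uniform on $\{-1,1\}$. A *lazy sign* is half the difference of two independent random signs. It equals $0$ with probability $1/2$, and each of $\pm1$ with probability $1/4$.

Let $H=\{x\in\mathbb R^n:\sum_i x_i=0\}$. For an edge $e=\{a,b\}$ of the complete graph on $[n]$, with $a<b$, let $w_e\in H$ have entry $1$ at $a$, entry $-1$ at $b$, and zeros elsewhere. The vectors $w_e$ belonging to any spanning tree span $H$.

For a matching $M$, put

$$
Y_M=\sum_{e\in M}y_ew_e,
$$

where the $y_e$ are independent lazy signs. For $0\le j<n/2$, let $Y_j$ denote $Y_M$ for a uniformly random matching $M$ with $j$ edges.

We first compare the rows of the matrix with these vectors (Lemma 1). We then show that removing an edge makes such a vector more likely to lie in any given subspace (Lemmas 2 and 3). This gain drives an induction on the total number of edges (Lemma 4).

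### Replacing a row

**Lemma 1.** *Let $q$ be a row of $Q_{n,d}$ and let $k=\lfloor d_*/2\rfloor$. For every $a\in\mathbb R^n$ and every subspace $V\subseteq\mathbb R^n$,*

$$
\mathbb P[a+q\in V]\le\mathbb P[Y_k\in V].
$$

*Proof.* Choose uniformly at random two $k$-edge matchings $M,M'$ and a set $B$ of $d-2k$ vertices, all vertex-disjoint. This is possible because $2k\le d$ and $d+2k\le n$. Add to $B$ one random endpoint of each edge of $M\cup M'$, independently. By symmetry the result is a uniform $d$-set, so we may take $q$ to be its indicator vector.

Condition on $M,M',B$. Then $a+q=c+X+X'$, where $c$ is fixed and

$$
X=\tfrac12\sum_{e\in M}\xi_ew_e,\qquad X'=\tfrac12\sum_{e\in M'}\xi_ew_e,
$$

with independent random signs $\xi_e$. Let $f$ and $g$ be the probability mass functions of $c+X$ and $-X'$ in $\mathbb R^n/V$. The conditional probability that $a+q\in V$ is

$$
\sum_x f(x)g(x)\le\tfrac12\sum_xf(x)^2+\tfrac12\sum_xg(x)^2
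=\tfrac12\mathbb P[Y_M\in V]+\tfrac12\mathbb P[Y_{M'}\in V].
$$

The equality holds because the difference of two independent copies of $X$ is distributed as $Y_M$, and likewise for $X'$. Now average over $M,M',B$. ∎

### Conditioning on a subspace favours zeros

**Lemma 2.** *Let $y\in\mathbb R^j$ be a vector of independent lazy signs, and let $K\subseteq\mathbb R^j$ be a subspace of codimension $\rho$. Put $p_i=\mathbb P[y_i=0\mid y\in K]$. Then $p_i\ge1/2$ for every $i$, and*

$$
\sum_{i=1}^j(2p_i-1)\ge\rho/2 .
$$

*Proof.* Write $y=(\xi-\xi')/2$ and $z=(\xi+\xi')/2$, with $\xi,\xi'$ independent and uniform on $\{-1,1\}^j$. Consider the quadratic form

$$
F(u)=\mathbb E\big[(u\cdot\xi)(u\cdot\xi')\mid y\in K\big].
$$

The event $y\in K$ says that $\xi$ and $\xi'$ lie in the same coset of $K$. Given that coset, they are independent and identically distributed. Hence $F(u)$ is an average of squares, so $F\ge0$.

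We have $(u\cdot\xi)(u\cdot\xi')=(u\cdot z)^2-(u\cdot y)^2$. Given $y$, the coordinates $z_i$ with $y_i=0$ are independent random signs, and the other $z_i$ vanish. Therefore

$$
F(u)=\sum_i p_iu_i^2-\mathbb E\big[(u\cdot y)^2\mid y\in K\big].
$$

At the $i$th coordinate vector, $F$ equals $2p_i-1$. Thus $p_i\ge1/2$, and $F$ has trace $\sum_i(2p_i-1)$.

At a unit vector $u\perp K$ the second term vanishes, so $F(u)\ge1/2$. Computing the trace in an orthonormal basis that contains $\rho$ such vectors shows that it is at least $\rho/2$. ∎

### Removing one edge

**Lemma 3.** *Let $V$ be a subspace of $H$, of codimension $r$ in $H$. For $1\le j<n/2$,*

$$
\Big(1+\frac r{2n}\Big)\,\mathbb P[Y_j\in V]\le\mathbb P[Y_{j-1}\in V].
$$

*Proof.* For a matching $M$, write $U(M)=\mathbb P[Y_M\in V]$. Put

$$
W=V+\operatorname{span}\{w_e:e\in M\},\qquad \rho=\dim W-\dim V.
$$

Apply Lemma 2 to $K=\{c\in\mathbb R^M:\sum_e c_ew_e\in V\}$, which has codimension $\rho$. For $e\in M$ we have

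$$
p_e\,U(M)=\mathbb P[y_e=0,\ Y_M\in V]=\tfrac12U(M-e).
$$

So, for every matching $M$,

$$
U(M-e)\ge U(M)\quad(e\in M),\qquad
\sum_{e\in M}\big(U(M-e)-U(M)\big)\ge\frac\rho2\,U(M). \tag{2}
$$

Now let $M$ have $j$ edges. Since $2j<n$, some vertex is uncovered. Join it to every other uncovered vertex and to one endpoint of each edge of $M$. This extends $M$ to a spanning tree $T$.

Each $e\in T$ shares a vertex with at most one edge of $M$, possibly $e$ itself. We can therefore delete one edge from $M$ to obtain a matching $M_e$ such that $M_e+e$ is a $j$-edge matching. For $e\in M$ we have $M_e=M-e$. We claim that

$$
\sum_{e\in T}\big(U(M_e)-U(M_e+e)\big)\ge\frac r2\,U(M). \tag{3}
$$

By (2), every term is nonnegative, and the edges of $M$ contribute at least $\frac\rho2U(M)$ in total.

Since the vectors of $T$ span $H$, at least $r-\rho$ further edges $e\in T$ have $w_e\notin W$. For such an edge, $Y_{M_e+e}\in V$ forces $y_e=0$, so $U(M_e+e)=\frac12U(M_e)$. Its term is therefore $\frac12U(M_e)\ge\frac12U(M)$. This proves (3).

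Keep $V$ fixed, and apply one uniformly random permutation of $[n]$ to $T$, $M$ and all the $M_e$. Inequality (3) holds for every resulting configuration, and each matching in it is uniform among matchings of its size. Taking expectations gives

$$
(n-1)\big(\mathbb P[Y_{j-1}\in V]-\mathbb P[Y_j\in V]\big)\ge\frac r2\,\mathbb P[Y_j\in V],
$$

which implies the lemma. ∎

### The induction

For $0\le m<n$ and integers $0\le j_1,\dots,j_m<n/2$, sample $m$ vectors independently, with the distributions of $Y_{j_1},\dots,Y_{j_m}$. Let $P(j_1,\dots,j_m)$ be the probability that they are linearly dependent.

**Lemma 4.** *We have*

$$
P(j_1,\dots,j_m)\le\frac n{n-m}\sum_{i=1}^m(4/5)^{j_i}.
$$

*Proof.* We induct on $\sum_i j_i$, for all $m$ simultaneously. If $m=0$, both sides vanish. Otherwise, reorder so that $j_m$ is largest. If $j_m=0$, the right side is at least $1$. So assume $j_m\ge1$, put $r=n-m$, and write

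$$
P=P(j_1,\dots,j_m),\qquad P_1=P(j_1,\dots,j_{m-1},j_m-1),\qquad P_0=P(j_1,\dots,j_{m-1}).
$$

The difference $P-P_0$ is the probability that the first $m-1$ vectors are linearly independent and the last vector lies in their span. The same describes $P_1-P_0$, with one edge fewer in the last vector. Such a span has codimension $r$ in $H$. Conditioning on the first $m-1$ vectors and applying Lemma 3 gives

$$
\Big(1+\frac r{2n}\Big)(P-P_0)\le P_1-P_0 .
$$

Let $S=\sum_i(4/5)^{j_i}$ and $x=(4/5)^{j_m}$. Rearranging and using the induction hypothesis,

$$
\Big(1+\frac r{2n}\Big)P\le P_1+\frac r{2n}P_0
\le\frac nr\Big(S+\frac x4\Big)+\frac{r(S-x)}{2(r+1)}. \tag{4}
$$

Since $x$ is the smallest term of $S$, we have $nx=mx+rx\le S+rx$. Also $4r\ge2(r+1)$. Hence

$$
\frac{nx}{4r}+\frac{r(S-x)}{2(r+1)}\le\frac{S+rx+r(S-x)}{2(r+1)}=\frac S2 .
$$

The right side of (4) is thus at most $\frac nrS+\frac S2=\big(1+\frac r{2n}\big)\frac nrS$. So $P\le\frac nrS$, as required. ∎

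### Proof of the Theorem

The vector of row sums of $A+Q_{n,d}$ is the fixed nonzero vector $A\mathbf 1+d\mathbf 1$. So some row, say the first, never lies in $H$.

Replace the other $n-1$ rows, one at a time, by independent copies of $Y_k$, where $k=\lfloor d_*/2\rfloor$. With all other rows fixed, the determinant is linear in the row being replaced, so its zero set is a subspace. By Lemma 1, no replacement decreases the singularity probability.

The new rows lie in $H$ and the first row does not. The final matrix is therefore singular exactly when the $n-1$ new rows are linearly dependent. By Lemma 4 with $m=n-1$, this has probability at most $n(n-1)(4/5)^k$. ∎
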